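\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\type}{type}

\title[The Huneke--Wiegand conjecture near minimal multiplicity]{The Huneke--Wiegand conjecture near minimal multiplicity, orders and block designs}
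\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far from minimal multiplicity the Huneke--Wiegand conjecture remains true. It holds for all modules over a one-dimensional Cohen--Macaulay local ring whose multiplicity exceeds its embedding dimension by at most one. It fails when the excess is two: we give a local domain of type $2$, embedding dimension $5$ and multiplicity $7$ over which the conjecture is true for all ideals and false for a module of rank $3$. The same construction gives a Gorenstein counterexample of embedding dimension $8$ and multiplicity $16$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a one-dimensional Cohen--Macaulay local ring and let $M$ be a finitely generated torsion-free $R$-module with rank. Put $M^*=\Hom_R(M,R)$. The Huneke--Wiegand conjecture predicts that $M$ is free whenever $M\otimes_RM^*$ is torsion-free. It originates in \cite{HW94}, where it is proved for hypersurfaces. It is often stated for Gorenstein domains, as in \cite{HIW}, and often with no Gorenstein hypothesis, as in \cite{CGTT,CLMS}. We use the second formulation, and say explicitly when a ring is Gorenstein.

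The conjecture was disproved in 2026. Pham \cite{Pham} found a counterexample over a Gorenstein domain of embedding dimension $26$ and multiplicity $56$. Christensen, Gerko and Iyengar \cite{CGI} found one of embedding dimension $12$ and multiplicity $24$, the smallest that we know of in the literature. In both cases $M$ is an ideal. The problem is now to locate the boundary between the rings that satisfy the conjecture and those that do not.

Recall that the multiplicity $e(R)$ is at least the embedding dimension $\edim R$. Extending work of Goto, Takahashi, Taniguchi and Truong \cite{GTTT}, Huneke, Iyengar and Wiegand proved the conjecture in the following cases, see \cite[Theorem~1.3 and Corollary~3.6]{HIW}:
\begin{itemize}
\item for all modules, if $e(R)=\edim R$;
\item for ideals, if $R$ is Gorenstein and $e(R)=\edim R+1$;
\item for reflexive ideals, if $e(R)\le 8$.
\end{itemize}
This leaves open how large $e(R)-\edim R$ can be, and whether the last two results hold for modules of higher rank. We answer both questions. In Section~\ref{sec:gens} we extend the second result to all modules and remove the Gorenstein hypothesis. See Theorem~\ref{thm:positive}.

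\begin{mainthm}\label{main1}
Let $R$ be a one-dimensional Cohen--Macaulay local ring with $e(R)\le\edim R+1$. If $M$ is a torsion-free $R$-module with rank and $M\otimes_RM^*$ is torsion-free, then $M$ is free.
\end{mainthm}

In Section~\ref{sec:designs} we attach modules to block designs. In Section~\ref{sec:type2} we apply the construction to the Fano plane. This shows that Main Theorem~\ref{main1} is sharp, and that the bound $e(R)\le8$ does not extend from ideals to modules. See Theorem~\ref{thm:fano} and Proposition~\ref{prop:ideals} for the complete statements.

\begin{mainthm}\label{main2}
There is a one-dimensional local domain $S$ with $e(S)=7$, $\edim S=5$ and Cohen--Macaulay type $2$ such that:
\begin{itemize}
\item some non-free reflexive module $M$ of rank $3$ has $M\otimes_SM^*$ torsion-free;
\item every non-principal ideal $I$ has torsion in $I\otimes_SI^*$.
\end{itemize}
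One can take $S$ in any characteristic, or as a localization of an order in a number field of degree $7$.
\end{mainthm}

Hence the conjecture holds for all rings with $e(R)\le\edim R+d$ if and only if $d\le1$. In Section~\ref{sec:gor} we replace the Fano plane by Kummer's configuration of $16$ points and $16$ blocks. This gives a smaller counterexample to the Gorenstein formulation. See Theorem~\ref{thm:kummer}.

\begin{mainthm}\label{main3}
There is a one-dimensional complete Gorenstein local domain $S$ of characteristic $2$, with $\edim S=8$ and $e(S)=16$, and a non-free torsion-free $S$-module $M$ of rank $6$ such that $M\otimes_SM^*$ is torsion-free.
\end{mainthm}

We compute the types of our examples using Marseglia's study of the type of orders \cite{Mar}. There the product of a lattice with its trace dual is reduced modulo a maximal ideal $\m$. The type, read off from the trace dual or from the multiplicator ring $(\m:\m)$, then restricts the resulting bilinear map. In type $2$ this classifies the fractional ideals whose multiplicator ring is the given order, see \cite[Theorem~6.2]{Mar}. We consider the product of $M$ and $M^*$. The type and the fibres of $M\otimes M^*$ give inequalities for the numbers of generators of $M$ and $M^*$. Together with an inequality from \cite{HIW}, they are contradictory when $e(R)\le\edim R+1$. The ring of Main Theorem~\ref{main2} meets that inequality with equality.

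Finally, in Section~\ref{sec:comparison} we compare our examples with the earlier ones and say what is left open.

\section{Preliminaries}

\subsection{Conventions and notation}
Rings are commutative and Noetherian, and modules are finitely generated. We write $\ell(M)$ for the length of $M$ and $\nu(M)$ for its minimal number of generators.

Let $(R,\m)$ be a one-dimensional Cohen--Macaulay local ring. A module \emph{has rank $r$} if it becomes free of rank $r$ over the total ring of quotients. Equivalently, it contains a copy of $R^r$ with quotient of finite length. The torsion submodule of a module is its largest submodule of finite length. If $x\in\m$ is a non-zero divisor and $Y$ is torsion-free of rank $r$, then
\begin{equation}\label{eq:length}
\ell(Y/xY)=r\cdot\ell(R/xR).
\end{equation}
The type of $R$ is the length of the socle of $R/xR$, and $R$ is Gorenstein if and only if its type is $1$. If the residue field is infinite, we can choose $x$ with $\ell(R/xR)=e(R)$, and such an $x$ is not in $\m^2$. We refer to \cite{BH} for these facts.

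\begin{df}
A \emph{counterexample over $R$} is a non-free torsion-free $R$-module $M$ with rank such that $M\otimes_RM^*$ is torsion-free.
\end{df}

\begin{lemma}\label{lem:flat}
Let $R\to R'$ be a flat local homomorphism of one-dimensional Cohen--Macaulay local rings, and let $M$ be an $R$-module with rank. Then $M$ is a counterexample over $R$ if and only if $M\otimes_RR'$ is a counterexample over $R'$.
\end{lemma}
\begin{proof}
The ideal $\m R'$ is primary to the maximal ideal of $R'$. So the base change preserves ranks and commutes with taking torsion submodules. It also commutes with duals and tensor products. We conclude by faithful flatness.
\end{proof}

\subsection{Orders and their type}
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$, residue field $k$ and field of fractions $F$. An \emph{order} is a subring $S$ of an \'etale $F$-algebra $K$ which is a finite $\cO$-algebra and spans $K$. Its \emph{trace dual} is
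\[ S^t=\{a\in K:\Tr(aS)\subseteq\cO\}. \]
We use the following two results to compute types.

\begin{prop}[{\cite[Propositions~3.4 and~3.5]{Mar}}]\label{prop:type}
Let $S$ be a local order with maximal ideal $\m$.
\begin{enumerate}[(i)]
\item $S$ is Gorenstein if and only if $S^t$ is a principal $S$-module.
\item If $\m$ is not invertible, then $\type(S)+1=\dim_{S/\m}(\m:\m)/\m$, where $(\m:\m)=\{a\in K:a\m\subseteq\m\}$.
\end{enumerate}
\end{prop}

\section{Generators, type and multiplicity}\label{sec:gens}

In this section $(R,\m)$ is a one-dimensional Cohen--Macaulay local ring of multiplicity $e$ and type $t$. Until Theorem~\ref{thm:positive} we fix a non-zero divisor $x\in\m$ with $\ell(R/xR)=e$. Put $A=R/xR$ and let $\mathfrak s$ be the socle of $A$. If $R$ is not regular, then $\mathfrak s=x(\m:\m)/xR$. By \eqref{eq:length}, a torsion-free module of rank $r$ needs at most $er$ generators.

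\begin{lemma}\label{lem:syzygy}
Let $Y\subseteq\m R^n$ be a submodule of rank $r>0$ such that $R^n/Y$ is torsion-free. Then $\mathfrak s$ annihilates $Y/xY$, and
\[ (e-t)\,\nu(Y)\ge er. \]
\end{lemma}
\begin{proof}
Since $x$ is a non-zero divisor on $R^n/Y$, the module $Y/xY$ embeds in $\m A^n$, which is annihilated by $\mathfrak s$. So $Y/xY$ is a quotient of $(A/\mathfrak s)^{\nu(Y)}$. Now compare lengths, using \eqref{eq:length}.
\end{proof}

Let $M$ be a counterexample over $R$ with no non-zero free direct summand. Let $r$ be its rank and put
\[ \mu=\nu(M),\qquad \mu^*=\nu(M^*). \]
Note that $\mu>r>0$. Let $\tau$ be the trace ideal of $M$, that is, the image of the evaluation map $M\otimes_RM^*\to R$. It contains a non-zero divisor, and $\tau\subseteq\m$ because $M$ has no free summand. A minimal presentation of $M$ and its dual give exact sequences
\begin{gather}
0\to\Omega\to R^\mu\to M\to0,\label{eq:pres}\\
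0\to M^*\to R^\mu\to X\to0.\label{eq:dual}
\end{gather}
Here $\Omega$ and $X\subseteq\Omega^*$ are torsion-free of rank $\mu-r$. The map $M^*\to R^\mu$ is evaluation at the generators of $M$, so its image lies in $\tau R^\mu$. In particular $\nu(X)=\mu$, and Lemma~\ref{lem:syzygy} applies to both $\Omega$ and $M^*$.

The next lemma is the first inequality of \cite[Proposition~3.4]{HIW}. We include its short proof.

\begin{lemma}\label{lem:HIW}
For every ideal $J\supseteq\tau$ we have $\mu\,\nu(J)\le\mu^*+e(\mu-r)$.
\end{lemma}
\begin{proof}
We have $M^*\subseteq JR^\mu$. The quotient $JR^\mu/M^*$ is a submodule of $X$ of rank $\mu-r$, so it needs at most $e(\mu-r)$ generators.
\end{proof}

\begin{lemma}\label{lem:strict}
We have $\edim R<e$ and $\mu\mu^*<er^2$.
\end{lemma}
\begin{proof}
The module $P=M\otimes_RM^*$ is torsion-free of rank $r^2$, and $\nu(P)=\mu\mu^*$. Hence $\mu\mu^*\le er^2$. If some ideal $J\supseteq\tau$ had $\nu(J)=e$, then Lemma~\ref{lem:HIW} would give $\mu^*\ge er$, and so $\mu\mu^*>er^2$. Therefore $\nu(J)<e$ for all $J\supseteq\tau$. Taking $J=\m$ gives the first claim.

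If $\mu\mu^*=er^2$, then $\m P=xP$ by \eqref{eq:length}. Since $\tau$ is a quotient of $P$, we get $\m\tau=x\tau$. Then $\nu(\tau)=e$, which we have just excluded.
\end{proof}

\begin{lemma}\label{lem:tor}
We have $\mu\le(e-t)(\mu-r)$.
\end{lemma}
\begin{proof}
By \eqref{eq:dual}, the module $\Tor_1^R(M,X)$ embeds in $M\otimes_RM^*$. It has finite length because $M$ has rank, so it is zero. By \eqref{eq:pres}, the module $\Omega\otimes_RX$ then embeds in $X^\mu$. Thus it is torsion-free of rank $(\mu-r)^2$, and
\[ \nu(\Omega)\,\mu=\nu(\Omega\otimes_RX)\le e(\mu-r)^2. \]
Lemma~\ref{lem:syzygy} gives $(e-t)\,\nu(\Omega)\ge e(\mu-r)$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:gor}
If $t=1$, then $er(\mu+\mu^*)\le er^2+(e-1)\mu\mu^*$.
\end{lemma}
\begin{proof}
Since $R$ is Gorenstein, $M$ is reflexive. Dualizing a minimal presentation of $M^*$ embeds $M$ in $\tau R^{\mu^*}$ with torsion-free quotient in $R^{\mu^*}$. By Lemma~\ref{lem:syzygy}, both $N=M/xM$ and $N'=M^*/xM^*$ are modules over $A_0=A/\mathfrak s$. This ring has length $e-1$.

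Write $N=A_0^\mu/L$ and $N'=A_0^{\mu^*}/L'$. By \eqref{eq:length},
\[ \ell(L)=(e-1)\mu-er,\qquad \ell(L')=(e-1)\mu^*-er. \]
The module $N\otimes N'$ is the quotient of $A_0^{\mu\mu^*}$ by the sum of $\mu^*$ copies of $L$ and $\mu$ copies of $L'$. Hence
\[ \ell(N\otimes N')\ge(e-1)\mu\mu^*-\mu^*\ell(L)-\mu\,\ell(L')=er(\mu+\mu^*)-(e-1)\mu\mu^*. \]
On the other hand, $N\otimes N'$ is the reduction of $M\otimes_RM^*$ modulo $x$. So it has length $er^2$.
\end{proof}

\begin{thm}\label{thm:positive}
If $e(R)\le\edim R+1$, then there is no counterexample over $R$.
\end{thm}
\begin{proof}
Assume that $M$ is a counterexample. By Lemma~\ref{lem:flat} we may pass to $R[T]_{\m R[T]}$, which has the same multiplicity and embedding dimension. So we may assume that $x$ exists. Removing a maximal free summand from $M$ leaves a counterexample, so the lemmas above apply. Put $u=\mu/r$ and $v=\mu^*/r$.

By Lemma~\ref{lem:strict} we have $\edim R=e-1$ and
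\begin{equation}\label{eq:uv}
uv<e.
\end{equation}
Lemma~\ref{lem:HIW} with $J=\m$ gives
\begin{equation}\label{eq:sum}
u+v\ge e.
\end{equation}

First suppose that $t=1$. By Lemma~\ref{lem:gor} and \eqref{eq:sum},
\[ (e-1)uv\ge e(u+v-1)\ge e(e-1). \]
Since $e\ge2$, this contradicts \eqref{eq:uv}.

Now suppose that $t\ge2$. The ring $A$ has length $e$ and embedding dimension $e-2$, so its maximal ideal has non-zero square. Hence $\mathfrak s$ is strictly contained in that ideal. This gives $t\le e-2$ and $e\ge4$. Put
\[ w=\frac{e-2}{e-3}. \]
Lemma~\ref{lem:tor} gives $u\le(e-2)(u-1)$, that is, $u\ge w$. Lemma~\ref{lem:syzygy} applied to $M^*$ gives $v\ge e/(e-2)$. Since $e(e-3)-(e-2)^2=e-4\ge0$, we also have $v\ge w$. Therefore $(u-w)(v-w)\ge0$, and by \eqref{eq:sum}
\[ uv\ge w(u+v)-w^2\ge w(e-w)=e+\frac{e-4}{(e-3)^2}\ge e. \]
This again contradicts \eqref{eq:uv}.
\end{proof}

\section{Modules from block designs}\label{sec:designs}

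On a reducible curve, the coordinate ring of a union of branches can have a torsion-free tensor product with its dual. The basic example is $k[[x,y]]/(x)$ over $k[[x,y]]/(xy)$, see \cite[Example~2.1]{HIW}. Direct sums of such modules, for nested unions of branches of a plane curve, are studied in \cite{BIKR}. These modules do not have rank. We use unions of branches that cross each other and cover every branch equally often.

Let $\cO$ be a discrete valuation ring with field of fractions $F$. Let $X$ now denote a finite set, and let $S\subseteq\cO^X$ be a local order. We view its elements as functions on $X$. For $B\subseteq X$, let $I_B$ be the ideal of elements of $S$ that vanish on $B$, and put $S_B=S/I_B$.

\begin{prop}\label{prop:design}
Let $\cB$ be a non-empty finite family of non-empty proper subsets of $X$, called blocks. Assume that:
\begin{enumerate}[(i)]
\item\label{c1} every point of $X$ lies in exactly $r$ blocks;
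\item\label{c2} the ideal $I_{X\setminus B}$ is principal for every block $B$;
\item\label{c3} $I_A+I_B=I_{A\cap B}$ for all blocks $A$ and $B$.
\end{enumerate}
Then $M=\bigoplus_{B\in\cB}S_B$ is a reflexive counterexample over $S$, of rank $r$.
\end{prop}
\begin{proof}
Each $S_B$ embeds in $\cO^B$ and spans $F^B$. So $M$ is torsion-free, and it has rank $r$ by \ref{c1}. Since the blocks are proper, $\nu(M)=|\cB|>r$. Hence $M$ is not free.

The ideal $I_B$ spans $F^{X\setminus B}$, so its annihilator is $I_{X\setminus B}$. By \ref{c2} we have
\[ S_B^*\simeq I_{X\setminus B}=yS \]
for some $y\in S$. The support of $y$ is exactly $B$, so the annihilator of $y$ is $I_B$. Thus $S_B^*\simeq S_B$. The inclusion $yS\subseteq S$ generates $(yS)^*$, so $S_B$ is reflexive. Finally, by \ref{c3},
\[ M\otimes_SM^*\simeq\bigoplus_{A,B\in\cB}S/(I_A+I_B)=\bigoplus_{A,B\in\cB}S_{A\cap B}, \]
which is torsion-free.
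\end{proof}

To verify \ref{c3} it is enough to find, for each $s\in I_{A\cap B}$, an element $s'\in S$ which is zero on $A$ and agrees with $s$ on $B$. Indeed, then $s'\in I_A$ and $s-s'\in I_B$.

We pass to domains by Galois descent. Let $\cO\subseteq\cO'$ be a finite unramified Galois extension of discrete valuation rings, with group $G$. We identify $\cO'\otimes_\cO\cO'$ with $\cO'^G$ by
\[ a\otimes b\longmapsto(\sigma(a)b)_{\sigma\in G}. \]
Let $S\subseteq\cO'$ be an order with the same residue field as $\cO$. Then $S'=S\otimes_\cO\cO'$ is a local $\cO'$-order in $\cO'^G$. The extension $S\to S'$ is flat and local, and the maximal ideal of $S$ generates that of $S'$. So the two rings have the same multiplicity, embedding dimension and type.

\begin{prop}\label{prop:descent}
Let $D=\{\sigma_1,\dots,\sigma_r\}$ be a non-empty proper subset of $G$. Assume that $S'$ and the blocks $\gamma D^{-1}$, for $\gamma\in G$, satisfy conditions \ref{c2} and \ref{c3} of Proposition~\ref{prop:design}. Let $M$ be the $S$-submodule of $\cO'^r$ generated by the vectors
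\[ \Delta(a)=(\sigma_1a,\dots,\sigma_ra),\qquad a\in\cO'. \]
Then $M$ is a reflexive counterexample over the domain $S$, of rank $r$.
\end{prop}
\begin{proof}
Let $\varepsilon_\gamma\in\cO'^G$ be the characteristic function of $\gamma$. The operator $\sigma_i\otimes1$ sends $\varepsilon_\gamma$ to $\varepsilon_{\gamma\sigma_i^{-1}}$. Hence $M\otimes_\cO\cO'$ is generated over $S'$ by the vectors
\[ (\varepsilon_{\gamma\sigma_1^{-1}},\dots,\varepsilon_{\gamma\sigma_r^{-1}}),\qquad\gamma\in G. \]
The vector indexed by $\gamma$ has annihilator $I_{\gamma D^{-1}}$. In each of the $r$ coordinates, different vectors have disjoint supports. Therefore
\[ M\otimes_\cO\cO'\simeq\bigoplus_{\gamma\in G}S'_{\gamma D^{-1}}. \]
Every point of $G$ lies in $\gamma D^{-1}$ for exactly $r$ values of $\gamma$. We conclude by Proposition~\ref{prop:design} and Lemma~\ref{lem:flat}. The rank and reflexivity descend as well.
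\end{proof}

\section{An order with CM type 2}\label{sec:type2}

Let $\cO$ be a discrete valuation ring with uniformizer $\pi$ and residue field $k$. Let $E=\cO[\theta]$ be a finite \'etale $\cO$-algebra of rank $7$. Put
\begin{equation}\label{eq:S}
P=\cO+\cO\theta+\dots+\cO\theta^4,\qquad S=\cO+\pi P+\pi^2E.
\end{equation}

\begin{lemma}\label{lem:invariants}
The order $S$ is local with residue field $k$. It has multiplicity $7$, embedding dimension $5$ and type $2$.
\end{lemma}
\begin{proof}
The maximal ideal is $\m=\pi(P+\pi E)$. Since $1,\theta,\dots,\theta^6$ is a basis of $E$, we have $PP=E$. So $\m^2=\pi^2E$ and $\m/\m^2\simeq P/\pi P$, which has dimension $5$. Moreover $\m^3=\pi\m^2$, so $e(S)=\ell(S/\pi S)=7$.

Let $a\in(\m:\m)$. Since $1\in P$, we have $a\in P+\pi E$. Hence $a\equiv f(\theta)$ modulo $\pi E$, for some $f\in k[T]$ of degree $d\le4$. If $d\ge1$, then $\theta^{5-d}\in P$ and $a\theta^{5-d}\notin P+\pi E$, a contradiction. It follows that $(\m:\m)=\cO+\pi E$. So $(\m:\m)/\m$ has dimension $3$, and the type is $2$ by Proposition~\ref{prop:type}.
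\end{proof}

The Fano plane has $7$ points and $7$ lines. Each line has $3$ points, each point lies on $3$ lines, and two distinct lines meet in exactly one point.

\begin{lemma}\label{lem:fano}
Assume that $E=\cO^X$, and give the set $X$ any structure of Fano plane. Then $S$ and the seven lines satisfy the conditions of Proposition~\ref{prop:design}, with $r=3$.
\end{lemma}
\begin{proof}
The values $\theta_j$ of $\theta$, for $j\in X$, are distinct modulo $\pi$. By interpolation, $P\to\cO^Y$ is surjective whenever $|Y|\le5$. Note also that an element of $S$ which vanishes somewhere lies in $\m$.

Let $B$ be a line and put
\[ y=\pi\prod_{j\notin B}(\theta-\theta_j)\in\pi P. \]
This function is zero outside $B$, and its values on $B$ have valuation $1$. Take $s\in I_{X\setminus B}$ and write $s=\pi f(\theta)+\pi^2b$, with $\deg f\le4$ and $b\in E$. Modulo $\pi$, the polynomial $f$ vanishes at the four values $\theta_j$ with $j\notin B$. Hence there is $c\in\cO$ with $s-cy\in\pi^2E$. The element $s-cy$ vanishes outside $B$, so it lies in $\pi^2\cO^B=y\cdot\pi P$. Therefore $I_{X\setminus B}=yS$.

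Let $A$ and $B$ be distinct lines and take $s\in I_{A\cap B}$. Then $s\in\m\subseteq\pi E$. Since $|A\cup B|=5$, there is $s'\in\pi P$ which is zero on $A$ and agrees with $s$ on $B$. This proves condition~\ref{c3}.
\end{proof}

For example, let $k$ be any field with at least $7$ elements. Lemma~\ref{lem:fano} gives a counterexample over the curve formed by seven lines through the origin of $k^5$ whose directions lie on a rational normal quartic. We now obtain domains.

\begin{thm}\label{thm:fano}
Let $\cO\subseteq\cO'$ be an unramified cyclic extension of discrete valuation rings of degree $7$, with Galois group generated by $\sigma$. Let $\theta\in\cO'$ have residue class outside $k$, and define $S$ by \eqref{eq:S} with $E=\cO'$. Then $S$ is a local domain of multiplicity $7$, embedding dimension $5$ and type $2$. The $S$-module
\[ M=\sum_{a\in\cO'}S\cdot(\sigma a,\sigma^2a,\sigma^4a)\subseteq\cO'^3 \]
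is a reflexive counterexample of rank $3$.
\end{thm}
\begin{proof}
The residue extension has prime degree, so $\cO'=\cO[\theta]$ and Lemma~\ref{lem:invariants} applies. The order $S\otimes_\cO\cO'$ is again of the form \eqref{eq:S}, over $\cO'$ and with $E=\cO'^G$.

Every non-zero class modulo $7$ is a difference of two elements of $\{1,2,4\}$ in exactly one way. So the translates of $\{\sigma,\sigma^2,\sigma^4\}^{-1}$ are the lines of a Fano plane on $G$. We conclude by Lemma~\ref{lem:fano} and Proposition~\ref{prop:descent}.
\end{proof}

\begin{example}\label{ex:number}
Let $K$ be the subfield of degree $7$ of $\Q(\zeta_{29})$. The prime $2$ is inert in $K$, since $2$ is a primitive root modulo $29$. Choose $\theta\in\cO_K$ whose residue modulo $2$ is not in $\F_2$. Theorem~\ref{thm:fano} applies to the localization at $2$ of the order
\[ \Z+2(\Z\theta+\Z\theta^2+\Z\theta^3+\Z\theta^4)+4\cO_K. \]
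For equal characteristic, take $\cO'=k'[[\pi]]$, where $k'/k$ is a cyclic field extension of degree $7$, such as $\F_{p^7}/\F_p$ or $K/\Q$.
\end{example}

The failure cannot be seen in rank one.

\begin{prop}\label{prop:ideals}
The order $S$ in \eqref{eq:S} has no counterexample of rank $1$.
\end{prop}
\begin{proof}
Let $M$ be one, and use the notation of Section~\ref{sec:gens} with $x=\pi$, $e=7$ and $t=2$. The evaluation map $M\otimes_SM^*\to\tau$ has torsion kernel, so it is an isomorphism and $\nu(\tau)=\mu\mu^*$. Lemma~\ref{lem:HIW} with $J=\tau$ gives
\[ \mu^*(\mu^2-1)\le7(\mu-1). \]
As $\mu\ge2$, this means $\mu^*(\mu+1)\le7$. Lemma~\ref{lem:syzygy} gives $\mu^*\ge2$. Hence $\mu=\mu^*=2$. Now Lemma~\ref{lem:HIW} with $J=\m$ gives $10\le9$, a contradiction.
\end{proof}

\begin{remark}
The module of Theorem~\ref{thm:fano} has $\mu=\mu^*=7$ and $r=3$. So Lemma~\ref{lem:HIW} with $J=\m$ is the equality $7\cdot5=7+7\cdot4$.
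\end{remark}

\section{A Gorenstein order}\label{sec:gor}

Let $G=(\Z/2)^4$, written additively. Let $t_1,\dots,t_4$ be a basis, and put $t_0=0$ and $t_5=t_1+\dots+t_4$. Then $t_0+\dots+t_5=0$, and the sums $t_i+t_j$ with $i<j$ are the $15$ non-zero elements of $G$. The blocks of Kummer's configuration are the sets
\[ B_h=\{h+t_0,\dots,h+t_5\},\qquad h\in G. \]
Two distinct blocks meet in exactly two points, and any two points lie in a common block.

Let $k$ be a field of characteristic $2$ with at least $16$ elements. Choose $a_0,\dots,a_5\in k$ which are distinct, non-zero and have sum zero. For instance, choose $a_0,a_1,a_3,a_4$ linearly independent over $\F_2$, and put $a_2=a_0+a_1$ and $a_5=a_3+a_4$.

We give $k^G$ the pointwise product, with identity $\one$, and the trace form $\langle f,g\rangle=\sum_{h}f(h)g(h)$. Let $w_h\in k^G$ be the function with support $B_h$ given by $w_h(h+t_i)=a_i$. Let $V$ be the span of all the $w_h$. For $Y\subseteq G$ we identify $k^Y$ with the functions supported in $Y$.

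\begin{lemma}\label{lem:code}
The following statements hold.
\begin{enumerate}[(i)]
\item\label{v1} $V^\perp=V$. In particular $\dim V=8$. Moreover $\one\in V$.
\item\label{v2} For $h\ne h'$, the space $V\cap k^{B_h\cup B_{h'}}$ has basis $w_h,w_{h'}$. In particular $V\cap k^{B_h}=kw_h$.
\item\label{v3} $V\cdot V=\one^\perp$ and $V\cdot\one^\perp=k^G$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\langle w_h,w_h\rangle=(\sum a_i)^2=0$. If $h+h'=t_i+t_j$ with $i\ne j$, then $\langle w_h,w_{h'}\rangle=a_ia_j+a_ja_i=0$. Hence $V\subseteq V^\perp$.

To find the dimension, identify the vector space $k^G$ with the group algebra
\[ k[G]=k[y_1,\dots,y_4]/(y_1^2,\dots,y_4^2),\qquad y_i=1+[t_i]. \]
Then $V$ is the ideal generated by $W=\sum a_i[t_i]$. The element $W$ has zero constant term and square zero, and its coefficient of $y_1$ is $a_1+a_5\ne0$. So $y_1\mapsto W$ defines an automorphism of $k[G]$ fixing $y_2,y_3,y_4$. Hence $\dim V=8$ and $V=V^\perp$. Since $\langle\one,w_h\rangle=\sum a_i=0$, we get $\one\in V$. This proves \ref{v1}.

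By \ref{v1}, for every $Y\subseteq G$ we have
\begin{equation}\label{eq:restrict}
V|_Y=(V\cap k^Y)^\perp\quad\text{in }k^Y,
\end{equation}
where $V|_Y$ is the image of $V$ under restriction. Take $Y=B_h\cup B_{h'}$, which has $10$ points. To prove \ref{v2} it is enough to show that $\dim V|_Y=8$, that is, that no non-zero $f\in V$ vanishes on $Y$.

The space $V$ is invariant under translation. After translating and relabelling the pairs $(t_i,a_i)$, we may assume that $h=t_0$ and $h'=t_1$. The complement of $Y$ then consists of the six points $t_i+t_j$ with $2\le i<j\le5$. Write $\{2,3,4,5\}=\{i,j,l,m\}$. The block indexed by $t_0+t_i+t_j$ meets the complement of $Y$ exactly in $t_i+t_j$ and $t_l+t_m$. Pairing $f$ with the corresponding function gives
\[ a_0f(t_i+t_j)+a_1f(t_l+t_m)=0. \]
Exchanging $\{i,j\}$ and $\{l,m\}$ gives the same equation with $a_0$ and $a_1$ exchanged. Since $a_0^2\ne a_1^2$, both values of $f$ are zero. Hence $f=0$, which proves \ref{v2}.

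A function $f$ is orthogonal to $V\cdot V$ if and only if $fV\subseteq V^\perp=V$. In that case $fw_h\in kw_h$ by \ref{v2}. So $f$ is constant on every block, and hence constant. Thus $V\cdot V=\one^\perp$. If $f$ is orthogonal to $V\cdot\one^\perp$, then $fV\subseteq k\one$. So $f=f\one$ is constant, and then $f=0$ because $\dim V>1$. This proves \ref{v3}.
\end{proof}

Put $V_0=k\one$, $V_1=V$ and $V_2=\one^\perp$. Put $V_n=k^G$ for $n\ge3$ and $V_n=0$ for $n<0$. Over $\cO=k[[x]]$, consider the local order
\begin{equation}\label{eq:T}
T=\prod_{n\ge0}V_nx^n\subseteq k^G[[x]]=\cO^G.
\end{equation}

\begin{prop}\label{prop:T}
The order $T$ is Gorenstein, of embedding dimension $8$ and multiplicity $16$. Together with the blocks $B_h$, it satisfies the conditions of Proposition~\ref{prop:design}, with $r=6$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:code} we have $V_nV_1=V_{n+1}$ for all $n\ge0$. So the $n$-th power of the maximal ideal is $\prod_{j\ge n}V_jx^j$. This gives the embedding dimension and the multiplicity. We also have $V_n^\perp=V_{2-n}$ for all $n\in\Z$. Hence $T^t=x^{-3}T$, and $T$ is Gorenstein by Proposition~\ref{prop:type}.

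Let $B=B_h$. We claim that $I_{G\setminus B}$ is generated by $w_hx$. This means that
\[ V_n\cap k^B=w_hV_{n-1}\quad\text{for all }n\ge0. \]
The inclusion $\supseteq$ is clear. For $n=0$ both sides are zero, and the case $n=1$ is Lemma~\ref{lem:code}\ref{v2}. For $n=2$ both sides have dimension $5$, because $V|_B=w_h^\perp$ by \eqref{eq:restrict}. For $n\ge3$ both sides equal $k^B$, because $\one^\perp$ restricts onto every proper subset of $G$.

Let $A=B_{h'}$ be another block. Condition~\ref{c3} can be checked one degree at a time. Take $s\in V_n$ vanishing on $A\cap B$. Let $f$ be the function on $A\cup B$ which is zero on $A$ and agrees with $s$ on $B$. We must extend $f$ to an element of $V_n$. If $n=0$, then $s=0$. If $n\ge2$, then $V_n$ restricts onto $k^{A\cup B}$. If $n=1$, then
\[ \langle f,w_{h'}\rangle=0,\qquad\langle f,w_h\rangle=\langle s,w_h\rangle=0. \]
So $f\in V|_{A\cup B}$ by Lemma~\ref{lem:code}\ref{v2} and \eqref{eq:restrict}.
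\end{proof}

Now assume that $k$ has a Galois extension $k'$ with group $G$. For example, take $k'=\F_{16}(z_1,\dots,z_4)$, let $t_i$ for $1\le i\le4$ send $z_i$ to $z_i+1$ and fix the other variables, and let $k$ be the fixed field. We write $\sigma_i$ for the automorphism of $k'[[x]]$ induced by $t_i$, for $0\le i\le5$.

\begin{thm}\label{thm:kummer}
Let $U\subseteq k'$ be the image of the $k$-linear operator $a_0\sigma_0+\dots+a_5\sigma_5$ on $k'$. Then
\[ S=k+Ux+\ker(\Tr_{k'/k})\,x^2+k'[[x]]\,x^3 \]
is a complete Gorenstein local domain of dimension one, with $\edim S=8$ and $e(S)=16$. The $S$-submodule of $k'[[x]]^6$ generated by the vectors $(\sigma_0a,\dots,\sigma_5a)$, for $a\in k'$, is a counterexample of rank $6$.
\end{thm}
\begin{proof}
Identify $k'\otimes_kk'$ with $k'^G$ as in Section~\ref{sec:designs}. The operator $\sum a_i\sigma_i\otimes1$ sends the characteristic function of $h$ to $w_h$. Hence $U\otimes_kk'$ is the space $V$ formed over $k'$. Similarly, $\ker(\Tr_{k'/k})\otimes_kk'=\one^\perp$. So $S\otimes_kk'$ is the order \eqref{eq:T} formed over $k'$.

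It follows that $S$ is a subring of $k'[[x]]$ containing $k[[x]]$, and that it is a local order with residue field $k$. Its invariants are those of Proposition~\ref{prop:T}. The last claim is Proposition~\ref{prop:descent}, with $\cO=k[[x]]$ and $\cO'=k'[[x]]$.
\end{proof}

\section{Comparison with other counterexamples}\label{sec:comparison}

The table lists the invariants of four counterexamples over local domains. The first two rows are taken from \cite{Pham}.
\begin{center}
\begin{tabular}{lcccc}
 & type & $\edim$ & multiplicity & rank of $M$\\ \hline
Pham \cite{Pham} & $1$ & $26$ & $56$ & $1$\\
Christensen--Gerko--Iyengar \cite{CGI} & $1$ & $12$ & $24$ & $1$\\
Theorem~\ref{thm:kummer} & $1$ & $8$ & $16$ & $6$\\
Theorem~\ref{thm:fano} & $2$ & $5$ & $7$ & $3$
\end{tabular}
\end{center}

The use of subspaces of a finite field extension to build such domains is due to \cite{CGI}, and the ring in Theorem~\ref{thm:kummer} has the same general shape as theirs. The link between self-dual subspaces and Gorenstein sets of points is classical, see \cite{EP}. The difference lies in the modules. Those of \cite{CGI} and \cite{Pham} are two-generated ideals, certified by an identity of colon ideals. Ours become direct sums of cyclic modules after an unramified extension, and the design serves to make the rank constant.

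The bound in Main Theorem~\ref{main1} is optimal. We do not claim that the multiplicities and embedding dimensions in the last two rows are the smallest possible. The construction in Section~\ref{sec:gor} uses characteristic $2$, and we do not know an example with the same invariants in other characteristics. Finally, our results do not decide the conjecture for complete intersections, a question left open in \cite{CGI}.

\end{document}
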